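\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pinv}{\mathcal{P}^{\mathrm{inv}}}
\newcommand{\Pfin}{\mathcal{P}^{\mathrm{inv,fin}}}
\newcommand{\Iann}{I^{\mathrm{ann}}}
\newcommand{\Ique}{I^{\mathrm{que}}}
\newcommand{\Ifin}{I^{\mathrm{fin}}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the quenched large deviation principle\\
for words in a letter sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

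\begin{document}
\maketitle

\begin{abstract}
A renewal process with an algebraic tail divides an i.i.d.\ sequence of
letters into words. Birkner, Greven and den Hollander found the large
deviation principle (LDP) for the empirical process of these words when the
letters are frozen. Its rate function exceeds the \emph{annealed} one by a
multiple of the specific relative entropy of the concatenated words. We give
a short proof of this \emph{quenched} LDP. The upper bound follows from a
union bound over the long words and the annealed LDP. The lower bound follows
from the law of large numbers for independent blocks of words. Neither uses an
ergodic decomposition, and the case of infinite mean word length is obtained by
comparing the two. The proof also identifies the role of the support of the
renewal law. The original formula holds precisely when the $k$-th point of the
support is $k^{1+o(1)}$ along a subsequence. For sparser supports it is false,
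and the tail exponent has to be replaced by a larger one.
\end{abstract}

\section{Introduction and main results}

\subsection{Problem setting}

Consider a finite alphabet $E$, whose elements are called \emph{letters}, and
the discrete space $\wE=\bigcup_{n\in\N}E^n$ of \emph{words}. The length of a
word $y$ is $|y|$. The left shifts on $E^\N$ and $\wE^\N$ are $\theta$ and
$\widetilde\theta$. We denote by $\Pinv$ the space of
$\widetilde\theta$-invariant probability measures on $\wE^\N$, with the weak
topology, and by $Q_r$ the law of the first $r$ words under $Q\in\Pinv$.

The letters $X=(X_i)_{i\in\N}$ are i.i.d.\ with a law $\nu$ that charges every
point of $E$. The word lengths $\tau=(\tau_i)_{i\in\N}$ are i.i.d.\ with a law
$\rho$ on $\N$, and are independent of $X$. The joint law is $\Pr$. We assume
that the support $S=\{s_1<s_2<\cdots\}$ of $\rho$ is infinite and that
\begin{equation}\label{tail}
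\lim_{n\to\infty,\ n\in S}\frac{\log\rho(n)}{\log n}=-\alpha
\qquad\text{for some }\alpha\in(1,\infty).
\end{equation}
With $T_i=\tau_1+\dots+\tau_i$ and $T_0=0$, the $i$-th word is
$Y^{(i)}=(X_{T_{i-1}+1},\dots,X_{T_i})$. Under $\Pr$ the words are i.i.d.\ with
law $q(y)=\rho(|y|)\,\nu(y)$, where $\nu(y)=\prod_j\nu(y_j)$. Their
\emph{empirical process} is
\[
R_N=\frac1N\sum_{i=0}^{N-1}
\delta_{\widetilde\theta^i(Y^{(1)},\dots,Y^{(N)})^{\mathrm{per}}}\in\Pinv,
\]
where ``per'' means periodic repetition. Writing $h(\cdot\mid\cdot)$ for
relative entropy, the \emph{specific relative entropy} of a shift-invariant law
$Q$ with respect to a product law is
\[
H(Q\mid p^{\otimes\N})=\lim_{n\to\infty}\tfrac1n\,h(Q_n\mid p^{\otimes n})
=\sup_{n\in\N}\tfrac1n\,h(Q_n\mid p^{\otimes n}).
\]
We will apply the following classical theorem both to words and to letters
(Dembo and Zeitouni~\cite{DZ}, Section~6.5 and Exercise~4.1.10; Deuschel and
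Stroock~\cite{DS}, Section~4.4).

\begin{theorem}[Annealed LDP]\label{thm:ann}
The laws of the empirical processes of an i.i.d.\ sequence with marginal $p$ on
a Polish space are exponentially tight, and satisfy the LDP with rate $N$ and
rate function $H(\cdot\mid p^{\otimes\N})$. This function is lower
semi-continuous and affine, has compact level sets, and vanishes only at
$p^{\otimes\N}$.
\end{theorem}

In particular, if $c<H(Q\mid p^{\otimes\N})$, then $Q$ has a neighbourhood that
contains the empirical process with probability at most $e^{-cN}$ for large
$N$. We put $\Iann(Q)=H(Q\mid q^{\otimes\N})$.

\subsection{Main theorems}

Let $\kappa$ be the map that concatenates a finite or infinite sequence of
words. Under $Q\in\Pinv$ we continue to write $Y=(Y^{(i)})_{i\in\N}$ for the
words, $\tau_i$ for their lengths and $T_i$ for the partial sums. Let
$m_Q=\E_Q[\tau_1]$ and $\Pfin=\{Q\in\Pinv\colon m_Q<\infty\}$. For $Q\in\Pfin$,
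define
\begin{equation}\label{Psi}
\Psi_Q=\frac1{m_Q}\,\E_Q\Big[\sum_{k=0}^{\tau_1-1}\delta_{\theta^k\kappa(Y)}\Big],
\qquad J(Q)=m_Q\,H(\Psi_Q\mid\nu^{\otimes\N}).
\end{equation}
The law $\Psi_Q$ is $\theta$-invariant, because $\theta^{\tau_1}\kappa(Y)$ and
$\kappa(Y)$ have the same distribution.

The \emph{truncation} $[y]_t$ of a word $y$ consists of its first
$|y|\wedge t$ letters. Truncating every word turns $Q\in\Pinv$ into a law
$[Q]_t\in\Pfin$, and $[Q]_t\to Q$ as $t\to\infty$. \emph{Throughout, $t$ runs
through $S$.} This convention is necessary, since $\Iann([Q]_t)=\infty$ if
$t\notin S$ and $Q(\tau_1\ge t)>0$. Finally, define the \emph{effective tail
exponent}
\begin{equation}\label{ha}
\ha=\liminf_{k\to\infty}\frac{\log(1/\rho(s_k))}{\log k}
=\alpha\,\liminf_{k\to\infty}\frac{\log s_k}{\log k}\in[\alpha,\infty].
\end{equation}

\begin{theorem}[Quenched LDP]\label{thm:que}
Assume \eqref{tail} and $\ha<\infty$. For almost every $X$, the laws
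$\Pr(R_N\in\cdot\mid X)$, $N\in\N$, satisfy the LDP on $\Pinv$ with rate $N$
and with the non-random rate function
\begin{equation}\label{Ique}
\Ique(Q)=\begin{cases}\Ifin(Q),&Q\in\Pfin,\\
\lim_{t\to\infty}\Ifin([Q]_t),&Q\notin\Pfin,\end{cases}
\end{equation}
where
\begin{equation}\label{Ifin}
\Ifin(Q)=H(Q\mid q^{\otimes\N})+(\ha-1)\,m_Q\,H(\Psi_Q\mid\nu^{\otimes\N}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rate}
Under the same assumptions, $\Ique(Q)=\lim_{t\to\infty}\Ifin([Q]_t)$ for every
$Q\in\Pinv$, and $\Ique$ is the largest lower semi-continuous extension of
$\Ifin$ to $\Pinv$. It is affine, has compact level sets, and vanishes exactly
at $q^{\otimes\N}$.
\end{theorem}

These are Theorems~1.2 and~1.3 of Birkner, Greven and den
Hollander~\cite{BGH}, except that they are stated there with $\alpha$ in place
of $\ha$ and with no condition on $S$. The two exponents agree when $S$
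contains an infinite arithmetic progression, when $S$ has positive upper
density, and even when $S$ is the set of primes. They differ, for instance,
when $S$ is the set of squares, where $\ha=2\alpha$. The next result shows that
Theorem~\ref{thm:que} contains the statement of \cite{BGH} in every case in
which that statement is true. (For $|E|=1$ there is nothing to condition on.)

\begin{theorem}\label{thm:sparse}
Assume \eqref{tail}, $|E|\ge2$ and $\alpha<\ha\le\infty$. Then the quenched LDP
fails for the function obtained from \eqref{Ique}--\eqref{Ifin} by writing
$\alpha$ for $\ha$.
\end{theorem}

The step in \cite{BGH}, Section~4, that is affected is the jump to the first
suitable stretch of letters, whose length need not belong to $S$. As in
\cite{BGH}, the finiteness of the alphabet can be removed.

\begin{corollary}\label{cor:polish}
Theorems~\ref{thm:que} and~\ref{thm:rate} remain true for any probability
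measure $\nu$ on a Polish space $E$.
\end{corollary}

The quenched LDP was first obtained by Birkner~\cite{B}, for $\rho$ with an
exponential tail. For an algebraic tail, the proof in \cite{BGH} of the upper
bound compares a coarse-grained letter sequence with a Bernoulli sequence,
estimates fractional moments, and then passes to non-ergodic $Q$ by a
multi-scale approximation of the ergodic decomposition. Infinite mean word
length is reached by a projective limit, and a separate argument gives
continuity under truncation. The treatment of infinite mean word length had a
flaw, which the authors repaired in the 47-page correction~\cite{BGHc}. The
extension to correlated letters by den Hollander and Poisat~\cite{HP} adapts
the proof in \cite{BGH}. We have seen only the abstract and opening summary of
\cite{BGHc}, and we claim no priority for the observation that the support of
$\rho$ matters.

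None of the steps just listed is needed below, and no result from these papers
is used. Apart from textbook facts, the inputs are Theorem~\ref{thm:ann} and
the Shannon--McMillan--Breiman theorem. We do not treat the boundary cases
$\alpha=1$ and $\alpha=\infty$ of \cite{BGH}, Theorem~1.4, and we do not
determine the rate function when $\ha=\infty$.

\subsection{Heuristic explanation of the proof}

If $R_N\approx Q$, then the words of moderate length spell a string from a set
of $\nu$-probability about $e^{-NJ(Q)}$. The places in $X$ from which this
string is read are determined by the long words alone. A typical $X$ yields
such a string only if about $e^{NJ(Q)}$ arrangements of long words are tried.
The $k$-th most likely jump has probability at most about $k^{-\ha}$, so an
arrangement that works has probability at most about $e^{-N\ha J(Q)}$. The long
words are so few that the weak topology does not see them, and summing over
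their arrangements gives back a factor $e^{NJ(Q)}$. Hence they add
$(\ha-1)J(Q)$ to the annealed cost. Conversely, this cost is achieved by
repeatedly jumping to a stretch of $X$ that can be cut in a $Q$-typical way.

Several ingredients have precedents. Jumping to rare stretches is the strategy
of \cite{BGH}, Section~4, and appears earlier in Bodineau and
Giacomin~\cite{BG}. The summability of a fractional power of $\rho$ drives the
moment estimates in Toninelli~\cite{T} and \cite{BGH}, Lemma~2.1. We use it
instead in a counting argument, like Kraft's inequality in source coding.
Lemma~\ref{lem:concat} is an averaged, one-sided version, without ergodicity,
of the entropy asymptotics in \cite{B}, Lemmas~3 and~4. Approximation by
independent blocks is a standard device for process-level lower bounds, and the
handling of null sets in Section~\ref{sec:main} is as in Comets~\cite{C}.

\subsection{Outline}

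Section~\ref{sec:prep} contains three lemmas, of which the first carries the
main idea. Sections~\ref{sec:ub} and~\ref{sec:lb} give the local upper and
lower bounds. Section~\ref{sec:main} deduces
Theorems~\ref{thm:que}--\ref{thm:sparse}, and Section~\ref{sec:polish} deduces
Corollary~\ref{cor:polish}.

\section{Preparatory facts}\label{sec:prep}

We record the two properties of $\ha$ that will be used:
\begin{align}
1<a<\ha\quad&\Longrightarrow\quad\sum_{n\in S}\rho(n)^{1/a}<\infty,\label{below}\\
a>\ha\quad&\Longrightarrow\quad\min_{j\le K}\rho(s_j)\ge K^{-a}
\ \text{ for infinitely many }K.\label{above}
\end{align}
The first is immediate from \eqref{ha}. The second follows from \eqref{ha}
because $\min_{j\le K}\rho(s_j)=s_K^{-\alpha+o(1)}$ by \eqref{tail}.

\subsection{A core lemma}

Fix $a\in(1,\ha)$. For $t\in S$ and integers $n\ge0$, put
\[
\sigma_t=\sum_{n>t}\rho(n)^{1/a},\qquad
\xi_t(n)=\begin{cases}\log\big(t\,\rho(n)^{-1/a}\big),&n\in S,\ n>t,\\
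0,&\text{otherwise.}\end{cases}
\]
Then $\xi_t\ge0$, and $\sigma_t\to0$ by \eqref{below}. One may read $\xi_t(n)$
as the length of a code for the location and the size of a long word.

\begin{lemma}\label{lem:core}
Let $Q\in\Pinv$, $t\in S$ and $u<J([Q]_t)-\sigma_t$. There is an open
neighbourhood $\cO$ of $Q$ such that, for almost every $X$, all $N\ge N_0(X)$
and every $(\tau_1,\dots,\tau_N)\in S^N$,
\[
R_N\in\cO\quad\Longrightarrow\quad\sum_{i=1}^N\xi_t(\tau_i)\ge uN.
\]
\end{lemma}

\begin{proof}
We may assume that $u>0$. Choose $0<m<m_{[Q]_t}$ and
$0<c<H(\Psi_{[Q]_t}\mid\nu^{\otimes\N})$ with $mc>u+\sigma_t$. Let $L_n(x)$ be
the empirical process of the first $n$ letters of $x$, periodically repeated.
Theorem~\ref{thm:ann} gives an open neighbourhood $V$ of $\Psi_{[Q]_t}$ with
$\Pr(L_n(X)\in V)\le e^{-cn}$ for large $n$. So, for large $N$, the set
\[
\mathcal{B}_N=\{x\in E^\N\colon L_n(x)\in V\text{ for some }n>mN\}
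\quad\text{satisfies}\quad
\nu^{\otimes\N}(\mathcal{B}_N)\le\frac{e^{-mcN}}{1-e^{-c}}.
\]
Let $\cO=\{Q'\colon m_{[Q']_t}>m,\ \Psi_{[Q']_t}\in V\}$. This set is open,
because for truncated words the sum in \eqref{Psi} has at most $t$ terms, so
that $m_{[Q']_t}$ and $\Psi_{[Q']_t}$ are continuous in $Q'$.

An \emph{itinerary} is a vector $d=(d_1,\dots,d_{Nt})$ with entries in
$\{0\}\cup(S\cap(t,\infty))$. Its \emph{cost} is $\xi_t(d)=\sum_j\xi_t(d_j)$.
It defines an infinite subsequence $X^d$ of $X$: read $X$ from left to right
and, whenever $d_j\ne0$, skip $d_j-t$ letters after the $j$-th letter read. For
each fixed $d$, the sequence $X^d$ has law $\nu^{\otimes\N}$. The number of
itineraries of cost less than $uN$ is at most
\[
e^{uN}\sum_de^{-\xi_t(d)}=e^{uN}\Big(1+\frac{\sigma_t}{t}\Big)^{Nt}
\le e^{(u+\sigma_t)N}.
\]
Since $mc>u+\sigma_t$, a union bound and the Borel--Cantelli lemma show that,
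almost surely for large $N$,
\begin{equation}\label{cheap}
\text{every itinerary $d$ with $X^d\in\mathcal{B}_N$ has cost at least $uN$.}
\end{equation}

Now suppose that $(\tau_1,\dots,\tau_N)$ cuts $X$ so that $R_N\in\cO$. The
string $w=\kappa([Y^{(1)}]_t,\dots,[Y^{(N)}]_t)$ has length
$n=Nm_{[R_N]_t}\in(mN,Nt]$, and $L_n(w)=\Psi_{[R_N]_t}\in V$ by \eqref{Psi}.
Put $d_j=\tau_i$ if $\tau_i>t$ and $[Y^{(i)}]_t$ ends at the $j$-th letter of
$w$, and put $d_j=0$ for all other $j$. Then $X^d$ begins with $w$, so
$X^d\in\mathcal{B}_N$. As $\xi_t(d)=\sum_i\xi_t(\tau_i)$, the claim follows
from \eqref{cheap}.
\end{proof}

\subsection{Long words under a law of finite relative entropy}

\begin{lemma}\label{lem:long}
If $\Iann(Q)<\infty$, then $\lim_{t\to\infty}\E_Q[\xi_t(\tau_1)]=0$ and
$\limsup_{t\to\infty}\Iann([Q]_t)\le\Iann(Q)$.
\end{lemma}

\begin{proof}
Let $f(n)=\log(1/\rho(n))$. The entropy inequality and \eqref{below} give
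\[
(1-1/a)\,\E_Q[f(\tau_1)]\le h(Q_1\mid q)+\log\sum_{n\in S}\rho(n)^{1/a}<\infty.
\]
Hence $\delta_t=\E_Q[f(\tau_1);\,\tau_1\ge t]\to0$. By \eqref{tail},
$\log n\le f(n)\le2\alpha\log n$ for large $n\in S$. So for large $t$ we have
$\E_Q[\xi_t(\tau_1)]\le2\delta_t$ and $f(t)\,Q(\tau_1\ge t)\le2\alpha\delta_t$.
The density of the truncated law $[q]_t$ with respect to $q$ equals $1$ on
words shorter than $t$, and is at most $e^{f(t)}$ on words of length $t$. Since
taking images does not increase relative entropy,
\[
\Iann([Q]_t)\le H\big([Q]_t\mid[q]_t^{\otimes\N}\big)+f(t)\,Q(\tau_1\ge t)
\le\Iann(Q)+2\alpha\delta_t.\qedhere
\]
\end{proof}

\subsection{Entropy of the concatenation}

For $Q\in\Pfin$, let $\mu_M$ be the law of the string
$\kappa(Y^{(1)},\dots,Y^{(M)})$ under $Q$, and put
\begin{equation}\label{AM}
A_M=\sum_{w\in\wE}\mu_M(w)\log\frac{\mu_M(w)}{\nu(w)}.
\end{equation}
The sum converges absolutely. Indeed, $-\log\nu(w)\le C|w|$ with
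$C=-\log\min_{e\in E}\nu(e)$, and comparison with the probability weights
$(2|E|)^{-|w|}$ bounds the entropy of $\mu_M$ by $Mm_Q\log(2|E|)$.

\begin{lemma}\label{lem:concat}
For every $Q\in\Pfin$, $\ \limsup_{M\to\infty}A_M/M\le J(Q)$.
\end{lemma}

\begin{proof}
For $x\in E^\N$, let
$g_n(x)=\log[\Psi_Q(x_1,\dots,x_n)/\nu(x_1,\dots,x_n)]\le Cn$. The term $k=0$
in \eqref{Psi} shows that the law of $\kappa(Y)$ is at most $m_Q\Psi_Q$.
Therefore
\begin{equation}\label{AMbound}
A_M\le\log m_Q+\E_Q[g_{T_M}(\kappa(Y))].
\end{equation}
The Shannon--McMillan--Breiman theorem states that, for any shift-invariant law
$\Psi$ on $E^\N$, ergodic or not, $-\frac1n\log\Psi(x_1,\dots,x_n)$ converges
$\Psi$-a.s.\ and in $L^1(\Psi)$ to a shift-invariant function (Gray~\cite{G},
Theorem~3.1.1). Together with Birkhoff's theorem for $\log\nu(x_1)$, it gives
$g_n/n\to g$ $\Psi_Q$-a.s., where $g\le C$ is shift-invariant and
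$\int g\,d\Psi_Q=H(\Psi_Q\mid\nu^{\otimes\N})$. This convergence also holds
$Q$-a.s.\ at $x=\kappa(Y)$, and $g(\kappa(Y))$ is $\widetilde\theta$-invariant.

By Birkhoff's theorem, $T_M/M$ converges $Q$-a.s.\ to the conditional
expectation $\bar\tau$ of $\tau_1$ given the invariant $\sigma$-field. Fatou's
lemma, applied to $(CT_M-g_{T_M}(\kappa(Y)))/M\ge0$, now yields
\[
\limsup_{M\to\infty}\frac1M\,\E_Q[g_{T_M}(\kappa(Y))]
\le\E_Q[\bar\tau\,g(\kappa(Y))]=\E_Q[\tau_1\,g(\kappa(Y))]
=m_Q\int g\,d\Psi_Q=J(Q).
\]
The second equality is \eqref{Psi} combined with the invariance of $g$. Insert
this in \eqref{AMbound}.
\end{proof}

\section{Upper bound}\label{sec:ub}

For random variables $W_N\ge0$, Markov's inequality and the Borel--Cantelli
lemma give
\begin{equation}\label{anneal}
\E[W_N\mid X]\le N^2\,\E[W_N]\qquad\text{for all large $N$, almost surely.}
\end{equation}
The next proposition allows both $m_Q=\infty$ and $\ha=\infty$.

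\begin{proposition}\label{prop:ub}
Let $Q\in\Pinv$, $a\in(1,\ha)$ and
$c<\Iann(Q)+(a-1)\limsup_{t\to\infty}J([Q]_t)$. Then $Q$ has an open
neighbourhood $\cO$ with
\begin{equation}\label{ub}
\limsup_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)\le-c\qquad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
If $\Iann(Q)=\infty$, then this follows from Theorem~\ref{thm:ann} and
\eqref{anneal}. Otherwise, since $\sigma_t\to0$, Lemma~\ref{lem:long} lets us
choose $t$ and $u<J([Q]_t)-\sigma_t$ such that
\begin{equation}\label{choice}
c<\Iann(Q)+(a-1)\big(u-\E_Q[\xi_t(\tau_1)]\big).
\end{equation}
Take $\cO$ from Lemma~\ref{lem:core}, and put
$W_N=\mathbf{1}_{\{R_N\in\cO\}}\exp[(a-1)\sum_{i=1}^N\xi_t(\tau_i)]$. By that
lemma, almost surely for large $N$,
\begin{equation}\label{cheb}
\Pr(R_N\in\cO\mid X)\le e^{-(a-1)uN}\,\E[W_N\mid X].
\end{equation}
This remains true if $\cO$ is made smaller.

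The constant $Z=\E[e^{(a-1)\xi_t(\tau_1)}]\le1+t^{a-1}\sigma_t$ is finite. So
we can introduce the law $\widetilde\Pr$ under which the words are i.i.d.\ with
marginal $\widetilde q(y)=Z^{-1}e^{(a-1)\xi_t(|y|)}q(y)$. By \eqref{choice},
\[
H(Q\mid\widetilde q^{\,\otimes\N})=\Iann(Q)-(a-1)\E_Q[\xi_t(\tau_1)]+\log Z
>c-(a-1)u+\log Z.
\]
After shrinking $\cO$, Theorem~\ref{thm:ann} for $\widetilde q$ gives
\[
\E[W_N]=Z^N\,\widetilde\Pr(R_N\in\cO)\le e^{-cN+(a-1)uN}
\]
for large $N$. Combine this with \eqref{anneal} and \eqref{cheb}.
\end{proof}

\section{Lower bound}\label{sec:lb}

\begin{proposition}\label{prop:lb}
Assume $\ha<\infty$. If $Q\in\Pfin$ and $\cO$ is an open neighbourhood of $Q$,
then
\[
\liminf_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)\ge-\Ifin(Q)\qquad\text{a.s.}
\]
\end{proposition}

The proof takes three steps. We may assume that $\Iann(Q)<\infty$. Distances
between laws are measured in total variation, normalised to be at most $1$.
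Choose $r\in\N$ and $\eps\in(0,1)$ such that $Q'\in\cO$ whenever $Q'_r$ is
within $3\eps$ of $Q_r$. Fix $a>\ha$ and $M\ge r/\eps$.

\subsection{Step 1: Good strings}

A \emph{block} is an element $b$ of $\wE^M$. Let $\rho(b)$ be the product of
the $\rho$-probabilities of its $M$ word lengths, so that
$q^{\otimes M}(b)=\rho(b)\,\nu(\kappa(b))$. With $\mu_M$ and $A_M$ as in
\eqref{AM}, put
\[
B_M=\sum_bQ_M(b)\log\frac{Q_M(b)}{\mu_M(\kappa(b))\,\rho(b)},
\qquad U=A_M+4+\log(2Mm_Q).
\]
The sum defining $B_M$ converges absolutely, and
\begin{equation}\label{AB}
A_M+B_M=h(Q_M\mid q^{\otimes M})\le M\Iann(Q).
\end{equation}

\begin{lemma}\label{lem:good}
For every large $k$ there are a length $\ell\le2kMm_Q$, a set $G\subset E^\ell$
and, for each $w\in G$, a set $\cC(w)\subset S^{kM}$ of length vectors with sum
$\ell$, such that:
\begin{itemize}
\item[(a)] $\nu^{\otimes\ell}(G)\ge e^{-k(U-1)}$;
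\item[(b)] $\rho^{\otimes kM}(\cC(w))\ge e^{-k(B_M+2)}$;
\item[(c)] each vector in $\cC(w)$ cuts $w$ into $k$ consecutive blocks whose
empirical distribution is within $\eps$ of $Q_M$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $b_1,\dots,b_k$ independently from $Q_M$, and let $w_j=\kappa(b_j)$. Call
$(b_j)$ \emph{typical} if its empirical distribution is within $\eps$ of $Q_M$,
if $\sum_j|w_j|\le2kMm_Q$, and if
\begin{equation}\label{typ}
\prod_{j=1}^k\nu(w_j)\ge e^{-k(A_M+1)}\prod_{j=1}^k\mu_M(w_j),\qquad
\prod_{j=1}^k\rho(b_j)\ge e^{-k(B_M+1)}\prod_{j=1}^k\frac{Q_M(b_j)}{\mu_M(w_j)}.
\end{equation}
By the law of large numbers, this has probability at least $\frac34$ for large
$k$. Call $(w_j)$ \emph{good} if, conditionally on it, $(b_j)$ is typical with
probability at least $\frac12$. Then $(w_j)$ is good with probability at least
$\frac12$.

For good $(w_j)$, the vector $(|w_1|,\dots,|w_k|)$ takes at most
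$\binom{\lfloor2kMm_Q\rfloor}{k}\le(2eMm_Q)^k$ values. Hence the good tuples
with one particular value of this vector have total probability at least
$\frac12(2eMm_Q)^{-k}$. Let $G$ be the set of their concatenations, and $\ell$
the common length. Distinct tuples give distinct elements of $G$, so summing
the first inequality in \eqref{typ} yields
\[
\nu^{\otimes\ell}(G)\ge\tfrac12(2eMm_Q)^{-k}e^{-k(A_M+1)}\ge e^{-k(U-1)}.
\]
For $w\in G$, coming from the tuple $(w_j)$, let $\cC(w)$ consist of the
vectors of word lengths of the typical $(b_j)$ with $\kappa(b_j)=w_j$ for all
$j$. Then (c) holds. The last product in \eqref{typ} is the conditional
probability of $(b_j)$ given $(w_j)$. Summing the second inequality therefore
gives $\rho^{\otimes kM}(\cC(w))\ge\frac12e^{-k(B_M+1)}$, which implies (b).
\end{proof}

\subsection{Step 2: A strategy for cutting $X$}

Note that $U\ge1$ by (a). Take a large $K$ as in \eqref{above}, apply
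Lemma~\ref{lem:good} with $k=\lfloor(\log K)/U\rfloor$, and put
$n=\lfloor K/\ell\rfloor$. For large $K$,
\[
n\,\nu^{\otimes\ell}(G)\ge\frac{e^{kU}}{2\ell}\,e^{-k(U-1)}\ge\frac{e^k}{4kMm_Q},
\]
so we may assume that $(1-\nu^{\otimes\ell}(G))^n<\eps$. Fix any $w_0\in G$.

We cut $X$ in \emph{rounds} of $kM+1$ words. In a round that starts at position
$x$, with $x=0$ initially, inspect from left to right the letters in the $n$
disjoint intervals
\[
(x+s_{i\ell},\ x+s_{i\ell}+\ell\,],\qquad i=1,\dots,n.
\]
Stop at the first interval that carries a string $w\in G$, and call the round
\emph{successful}. If there is no such interval, stop at the last one and put
$w=w_0$. Reach the chosen interval with a single word of length $s_{i\ell}$,
and cut the interval into $kM$ words using any vector from $\cC(w)$. The next
round starts at the right end of this interval.

The endpoints of the rounds depend only on $X$, and they are stopping times for
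$X$. Hence the rounds are unsuccessful independently, each with the same
probability, which is less than $\eps$. Given $X$, by \eqref{above} and (b),
the probability that $\tau$ follows the rules of a round, given that it has
followed those of the earlier rounds, is at least
\begin{equation}\label{round}
K^{-a}e^{-k(B_M+2)}\ge\exp[-a(k+1)U-k(B_M+2)].
\end{equation}

\subsection{Step 3: Estimate of the probability}

Suppose that $\tau$ follows the rules for $\lfloor N/(kM+1)\rfloor$ rounds and
is arbitrary afterwards. The marginal $(R_N)_r$ is the empirical distribution
of $N$ cyclic $r$-tuples of consecutive words. Call such an $r$-tuple
\emph{inner} if it lies within a single block of one of the successful rounds.
By the strong law of large numbers, for almost every $X$ the fraction of inner
$r$-tuples converges to a limit that is at least
\[
(1-\eps)\,\frac{k(M-r+1)}{kM+1}\ge(1-\eps)\Big(1-\frac r{M+1}\Big)>1-2\eps.
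\]
This fraction does not depend on the vectors chosen from the sets $\cC(w)$. By
(c), the empirical distribution of the blocks in the successful rounds is
within $\eps$ of $Q_M$. Selecting uniformly one of the $M-r+1$ consecutive
$r$-tuples of a block maps $Q_M$ to $Q_r$, by shift-invariance. So the
empirical distribution of the inner $r$-tuples is within $\eps$ of $Q_r$.
Consequently, for $N\ge N_0(X)$, every such $\tau$ gives $R_N\in\cO$. By
\eqref{round},
\[
\liminf_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)
\ge-\frac{a(k+1)U+k(B_M+2)}{kM+1}\qquad\text{a.s.}
\]
As $K\to\infty$ along the sequence in \eqref{above}, the right-hand side tends
to $-(aU+B_M+2)/M$. By \eqref{AB},
\[
\frac{aU+B_M+2}{M}\le\Iann(Q)+(a-1)\frac{A_M}{M}+\frac{a(4+\log(2Mm_Q))+2}{M}.
\]
Let $M\to\infty$, apply Lemma~\ref{lem:concat}, and let $a\downarrow\ha$ along
a sequence. This proves Proposition~\ref{prop:lb}.\qed

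\section{Proof of Theorems~\ref{thm:que}--\ref{thm:sparse}}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:que} and~\ref{thm:rate}]
Define the lower semi-continuous function
\[
I^*(Q)=\sup_{\cO\ni Q,\ \cO\text{ open}}\ \inf_{\cO\cap\Pfin}\Ifin,
\qquad Q\in\Pinv.
\]
Proposition~\ref{prop:lb}, applied along a minimising sequence, gives for every
open $\cO$
\begin{equation}\label{lb}
\liminf_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)
\ge-\inf_{\cO\cap\Pfin}\Ifin\qquad\text{a.s.}
\end{equation}

\medskip\noindent
\textbf{1. Identification of the rate function.}
Let $Q\in\Pinv$ and $c<\limsup_t\Ifin([Q]_t)$. By Lemma~\ref{lem:long},
$c<\Iann(Q)+(a-1)\limsup_tJ([Q]_t)$ for some $a\in(1,\ha)$. So
Proposition~\ref{prop:ub} provides an open $\cO\ni Q$ satisfying \eqref{ub}.
Comparison with \eqref{lb} shows that $c\le I^*(Q)$. On the other hand,
$I^*(Q)\le\liminf_t\Ifin([Q]_t)$ because $[Q]_t\to Q$. Hence the limit exists
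and
\begin{equation}\label{limit}
I^*(Q)=\lim_{t\to\infty}\Ifin([Q]_t),\qquad Q\in\Pinv.
\end{equation}
If $m_Q<\infty$, then $m_{[Q]_t}\to m_Q$ and $\Psi_{[Q]_t}\to\Psi_Q$, by
dominated convergence in \eqref{Psi}. Lower semi-continuity of the two
entropies in \eqref{Ifin} then gives
\[
I^*(Q)\le\Ifin(Q)\le\lim_{t\to\infty}\Ifin([Q]_t)=I^*(Q).
\]
Thus $I^*=\Ique$ on all of $\Pinv$.

\medskip\noindent
\textbf{2. The LDP.}
Fix a countable base of $\Pinv$. Outside a single null set of $X$, the bound
\eqref{lb} holds for all basic $\cO$, and \eqref{ub} holds for all pairs of a
basic $\cO$ and a rational $c$ for which it holds almost surely. The former
gives the LDP lower bound with rate function $I^*$. By Part~1, for each $Q$ and
each rational $c<I^*(Q)$, one of these pairs $(\cO,c)$ has $Q\in\cO$. Taking
finite covers gives the upper bound for compact sets. Finally, \eqref{anneal}
transfers the exponential tightness in Theorem~\ref{thm:ann} to
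$\Pr(R_N\in\cdot\mid X)$ for almost every $X$, since only countably many
compact sets are involved. This extends the upper bound to closed sets.

\medskip\noindent
\textbf{3. Properties of the rate function.}
By construction, $I^*$ is the largest lower semi-continuous function that is at
most $\Ifin$ on $\Pfin$, and by Part~1 it extends $\Ifin$. In particular
$I^*\ge\Iann$, so its level sets are compact. Its infimum, which is $0$ by the
LDP, is therefore attained, and this can only happen at $q^{\otimes\N}$. The
maps $Q\mapsto m_Q$, $Q\mapsto m_Q\Psi_Q$ and $Q\mapsto[Q]_t$ are affine, as is
specific relative entropy. Hence $J$ and $\Ifin$ are affine, and so is $I^*$ by
\eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Pick a letter $e$, and let $Q$ be the law under which every word consists of
$s_1$ copies of $e$. Then $[Q]_t=Q$ for all $t\in S$, $\Iann(Q)<\infty$, and
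$J(Q)=s_1\log(1/\nu(e))\in(0,\infty)$. Proposition~\ref{prop:ub} with
$a\in(\alpha,\ha)$ gives a neighbourhood of $Q$ that satisfies \eqref{ub} for
some $c>\Iann(Q)+(\alpha-1)J(Q)$. This violates the LDP lower bound for any
rate function that takes the value $\Iann(Q)+(\alpha-1)J(Q)$ at $Q$.
\end{proof}

\section{Proof of Corollary~\ref{cor:polish}}\label{sec:polish}

\begin{proof}
Give $\wE$ the metric under which words of different lengths are at distance
$1$, and words of equal length are at the maximal distance of corresponding
letters, capped at $1$. In the proof of Theorems~\ref{thm:que}
and~\ref{thm:rate}, finiteness of $E$ was used only for
Proposition~\ref{prop:lb}, including Lemma~\ref{lem:concat}. So it suffices to
extend that proposition.

Let $\Ifin(Q)<\infty$. We may assume that $\cO$ consists of the $Q'$ with
$|\int f\,dQ'-\int f\,dQ|<\eps$ for finitely many bounded, uniformly continuous
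functions $f$ of the first $r$ words. Given $\delta>0$, separability provides a
finite Borel partition of $E$ into cells of diameter at most $\delta$ and one
exceptional cell, such that $Q(D)<\delta$. Here $D$ is the event that one of
the first $r$ words has a letter in the exceptional cell. Let
$\langle\cdot\rangle$ replace each letter by its cell. The event $D$ is
determined by $\langle Y^{(1)}\rangle,\dots,\langle Y^{(r)}\rangle$. Outside
$D$, each $f$ is uniformly close to a bounded function of these variables, with
an error that vanishes as $\delta\downarrow0$. For small $\delta$ there is
therefore an open neighbourhood $\cO'$ of $\langle Q\rangle$ such that
$\langle Q'\rangle\in\cO'$ implies $Q'\in\cO$. It follows that
\[
\Pr(R_N\in\cO\mid X)\ge
\Pr\big(\langle R_N\rangle\in\cO'\mid\langle X\rangle\big).
\]
Apply Proposition~\ref{prop:lb} to the finite alphabet of cells with positive
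$\nu$-measure. The other cells do not occur under $\langle Q\rangle$, because
$\Iann(Q)<\infty$. We have $m_{\langle Q\rangle}=m_Q$ and
$\Psi_{\langle Q\rangle}=\langle\Psi_Q\rangle$, and taking images does not
increase relative entropy. So the resulting lower bound is at least
$-\Ifin(Q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M.~Birkner, Conditional large deviations for a sequence of words,
Stoch.\ Proc.\ Appl.\ 118 (2008) 703--729.

\bibitem{BGH} M.~Birkner, A.~Greven and F.~den Hollander, Quenched large
deviation principle for words in a letter sequence, Probab.\ Theory Relat.\
Fields 148 (2010) 403--456; arXiv:0807.2611.

\bibitem{BGHc} M.~Birkner, A.~Greven and F.~den Hollander, Correction to:
Quenched large deviation principle for words in a letter sequence, Probab.\
Theory Relat.\ Fields 187 (2023) 523--569.

\bibitem{BG} T.~Bodineau and G.~Giacomin, On the localization transition of
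random copolymers near selective interfaces, J.\ Stat.\ Phys.\ 117 (2004)
801--818.

\bibitem{C} F.~Comets, Large deviation estimates for a conditional probability
distribution. Applications to random interaction Gibbs measures, Probab.\
Theory Relat.\ Fields 80 (1989) 407--432.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd edition, Springer, 1998.

\bibitem{DS} J.-D.~Deuschel and D.W.~Stroock, \emph{Large Deviations}, Academic
Press, 1989.

\bibitem{G} R.M.~Gray, \emph{Entropy and Information Theory}, 1st edition,
Springer, 1990.

\bibitem{HP} F.~den Hollander and J.~Poisat, Large deviation principles for
words drawn from correlated letter sequences, arXiv:1303.5383.

\bibitem{T} F.L.~Toninelli, Disordered pinning models and copolymers: beyond
annealed bounds, Ann.\ Appl.\ Probab.\ 18 (2008) 1569--1587.

\end{thebibliography}
\end{document}
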